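\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{{\cal G}}
\newcommand{\En}{{\cal E}}
\begin{document}
\title{\bf Positive zonal models of dispersion in channels, matched to arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zonal model describes shear dispersion by finitely many streams which exchange contaminant. We show that such models can match the centre manifold of a channel to any order while all capacities and exchange rates remain positive. With $N$ zones order $2N-1$ is always attainable, and over all centre manifold expansions this is best possible. However, with the usual symmetric exchange the response between the banks has an error of at least order $N^{-2}$. One-way exchange removes this limit. For any polynomial velocity profile we construct positive models whose error decreases faster than every power of $N$. For releases analytic along the channel it is $O(\exp(-\gamma N^{1/13}))$ with $\gamma>0$, uniformly in space and for all times $t\ge t_0>0$. The models resolve asymmetric releases and come with matched initial and inlet conditions.
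\end{abstract}

\section{Introduction}

This paper asks how accurate a zonal model of dispersion can be if it must remain physical, with zones of positive capacity exchanging contaminant at positive rates. We find that this requirement places no limit on the order of accuracy.

Taylor~\cite{Tay} showed that a contaminant in a pipe eventually obeys an advection-diffusion equation, and Mercer \& Roberts~\cite{MR} extended his equation to high order by centre manifold theory. To describe earlier times, Chikwendu \& Ojiakor~\cite{CO} divided the flow into a fast and a slow zone, and Chikwendu~\cite{Ch} into many layers. Watt \& Roberts~\cite{WR} proposed choosing the parameters so that model and channel share their centre manifold evolution. For Poiseuille flow they matched two zones to fourth order, or to sixth order with diffusion in the zones. Roberts \& Strunin~\cite{RS} later derived another two-zone model.

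Several difficulties remain in~\cite{WR}. The matching equations are nonlinear, and nothing ensures a positive solution for more zones. There is no error bound, and the spatial resolution is not quantified. The models cannot represent asymmetry across the channel. Lastly, the corrected initial conditions produce negative concentrations.

The closest recent work is that of Xue \& Mani~\cite{XM}, who match moments in space and time to any order by projecting onto a Krylov basis. They prove energy stability, and give conditions for convergence of the mean concentration following a cross-stream uniform release. Their models are economical and apply to general cross-sections. But their variables are signed modal amplitudes, and projection does not in general preserve the maximum principle. Conversely, the standard approximations which do preserve it, finite volumes or Markov chains on a grid (see \cite{MLZ} for example), are of second order.

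Here we obtain positivity and arbitrary order together. In Section~2 we solve the matching problem for every number of zones, and then find a limit on the accuracy of symmetric exchange. In Section~3 we pass this limit using chains of zones with one-way exchange. Their initial and boundary conditions are found in Section~4. Section~5 contains the main result, Theorem~\ref{t:main}, an error bound for all wavenumbers which is uniform in time. Each result is stated at the end of its derivation.

\subsection{The channel and its zonal models}

As in \cite{WR} we neglect downstream diffusion and use the non-dimensional equation
\begin{equation}
c_t+u(y)c_x=c_{yy},\qquad c_y=0\ \mbox{ at } y=\pm1. \label{chan}
\end{equation}
The velocity $u$ is any non-constant polynomial, such as $\frac32(1-y^2)$, and $U=\max|u|$. The letter $K$ denotes positive constants which depend only on $u$, unless stated otherwise, and which may change from line to line.

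For solutions proportional to $e^{\lambda t+\xi x}$, the evolution on the centre manifold, $C_t\sim\sum g_n\partial_x^nC$, is the eigenvalue branch
\begin{equation}
\lambda(\xi)=g_1\xi+g_2\xi^2+g_3\xi^3+\cdots,\qquad g_2>0. \label{cm}
\end{equation}
A model \emph{matches to order $M$} if it has the same $g_1,\ldots,g_M$.

A \emph{positive zonal model} is a connected system
\begin{equation}
m_i(\partial_t+s_i\partial_x)z_i=\sum_l w_{il}(z_l-z_i),\qquad i=1,\ldots,N, \label{zonal}
\end{equation}
with capacities $m_i>0$ and exchange fluxes $w_{il}\ge0$ which balance, $\sum_lw_{il}=\sum_lw_{li}$. It conserves contaminant and keeps concentrations non-negative. It also has a maximum principle: for each Fourier mode $e^{ikx}$, $\max_i|z_i|$ cannot increase. The exchange is \emph{symmetric} if $w_{il}=w_{li}$, as it is in \cite{CO,Ch,WR}.

\section{Models with symmetric exchange}

\subsection{Matching with the fewest zones}

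Rayleigh--Ritz projection onto the first $N$ terms of the centre manifold matches to order $2N-1$, by the familiar ``$2n+1$ rule'' of perturbation theory. It does not control signs. To do so, take one main zone and $N-1$ side zones with a common speed, as in multirate mass transfer~\cite{HG}:
\[
m_0(\partial_t+s_0\partial_x)z_0=\sum_{i=1}^{N-1}m_i\rho_i(z_i-z_0),\qquad
(\partial_t+s\partial_x)z_i=\rho_i(z_0-z_i).
\]
Choose $s_0=s-1/m_0$ and put $\omega=\lambda+s\xi$. The dispersion relation is then
\begin{equation}
\xi=m_0\omega+\sum_{i=1}^{N-1}\frac{m_i\omega}{1+\omega/\rho_i}. \label{star}
\end{equation}

Now set $s=\epsilon-g_1$ with $\epsilon>0$ small, and scale $\xi=\epsilon\xi'/g_2$ and $\omega=\epsilon^2\omega'/g_2$. The expansion (\ref{cm}) becomes
\[
\omega'=\xi'+\xi'^2+\sum_{n\ge3}g_ng_2^{1-n}\epsilon^{n-2}\xi'^n .
\]
Write its reversion as $\xi'=\omega'\sum_{l\ge0}a_l(\epsilon)(-\omega')^l$. Each $a_l$ is a polynomial in $\epsilon$, and $a_l(0)$ is the Catalan number
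\[
a_l(0)=\frac1{2\pi}\int_0^4\theta^l\sqrt{(4-\theta)/\theta}\,d\theta .
\]
Put $m_i=p_i/\epsilon$ and $\rho_i=\epsilon^2/(g_2\theta_i)$. Then (\ref{star}) matches to order $2N-1$ precisely when
\begin{equation}
p_0\delta_{l0}+\sum_{i=1}^{N-1}p_i\theta_i^l=a_l(\epsilon),\qquad l=0,\ldots,2N-2. \label{radau}
\end{equation}

At $\epsilon=0$ the Gauss--Radau rule for the above density solves (\ref{radau}), with all $p_i>0$ and distinct $\theta_i>0$. The Jacobian there is non-singular. Indeed, a left null vector would be a polynomial of degree at most $2N-2$ with a zero at $0$ and $N-1$ double zeros. Hence the positive solution persists for small $\epsilon$. (A similar perturbation argument occurs in free probability~\cite{BV}.)

To see that no more can be guaranteed, consider any $N$-component system $z_t=Az-Bz_x+Dz_{xx}$ in which $0$ is a simple eigenvalue of $A$. Let
\[
P(\lambda,\xi)=\det(\lambda-A+\xi B-\xi^2D),\qquad \Pi(\xi)=P(g_1\xi+g_2\xi^2,\xi).
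\]
The degree of $\Pi$ is at most $2N$. If $D=0$, its coefficient of $\xi^{2N}$ is $g_2^N\ne0$. Matching the expansion $g_1\xi+g_2\xi^2$ to order $2N$ would require $\Pi=O(\xi^{2N+1})$, and so is impossible. For general $D$, matching $g_1\xi+g_2\xi^2+\xi^{2N+1}$ to order $2N+1$ would require $\Pi\sim-P_\lambda(0,0)\xi^{2N+1}$. This is also impossible, as $P_\lambda(0,0)\neq0$.

\begin{theorem}\label{t:few}
For each $N\ge2$, every real expansion {\rm(\ref{cm})} is matched to order $2N-1$ by a positive $N$-zone model with symmetric exchange. Some expansions are matched to order $2N$ by no $N$-component system without diffusion. Some are matched to order $2N+1$ by none with diffusion.
\end{theorem}

Thus the orders four and six in \cite{WR} depend upon the particular coefficients of the flow. Note also that the rates $\rho_i$ may be made arbitrarily slow. Matching the centre manifold, to however high an order, therefore does not by itself ensure correct transients.

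\subsection{A limit on the accuracy}

To test the transients, inject contaminant at the two banks in proportion to $e^{\lambda t}$, independently of $x$. Let $Z(\lambda)$ be the $2\times2$ matrix which gives the injection rates from the concentrations at the banks. With $e=(1,1)$ and $o=(-1,1)$, the channel has $e^TZo=0$ and
\begin{align*}
e^TZe&=2\sqrt\lambda\tanh\sqrt\lambda=2\lambda-\tfrac23\lambda^2+\cdots,\\
o^TZo&=2\sqrt\lambda\coth\sqrt\lambda=2+\tfrac23\lambda+\cdots .
\end{align*}
Take any positive model with symmetric exchange in which two of the zones represent the banks, and let $Z_N$ be its corresponding matrix. Let $\eta$ be the largest error in the coefficients of $1$, $\lambda$ and $\lambda^2$ in $Z_N$. We seek a lower bound, so may suppose $\eta$ is small.

Write $\En(f)=\sum_{i<l}w_{il}(f_i-f_l)^2$. For $\lambda\geq0$, $v^TZ_Nv$ is the minimum of $\En(z)+\lambda\sum m_iz_i^2$ over $z$ with bank values $v$. If $f$ is the minimiser at $\lambda=0$, then
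\[
v^TZ_Nv=\En(f)+\lambda\sum m_if_i^2-\lambda^2\max_\psi\Bigl[2\sum m_if_i\psi_i-\En(\psi)\Bigr]+O(\lambda^3),
\]
where $\psi$ vanishes at the banks. For $v=e$ we have $f=1$; call the maximum $V$. For $v=o$ write $f_i=Y_i\in[-1,1]$. The steady flux $I=\sum_{Y_i<y<Y_l}w_{il}(Y_l-Y_i)$ is the same across almost every level $y\in(-1,1)$, and so $\En(Y)=2I$. Comparison with the channel gives, each with error $O(\eta)$,
\[
I=1,\qquad\sum m_i=2,\qquad\sum m_iY_i^2=\tfrac23,\qquad V=\tfrac23 .
\]

Let $\phi(y)$ be $\sum_{Y_i\le y}m_i$ less its mean over $[-1,1]$, and try $\psi_i=-I^{-1}\int_{-1}^{Y_i}\phi$. Then $\sum m_i\psi_i=I^{-1}\int\phi^2$. The Cauchy--Schwarz inequality on each link gives $\En(\psi)\le I^{-1}\int\phi^2$. Hence $\int\phi^2\le IV$. Also $\int y\phi=\frac12\sum m_i(1-Y_i^2)=\frac23+O(\eta)$, so that
\[
\int_{-1}^1(\phi-y)^2dy\le IV-\tfrac23+O(\eta)=O(\eta).
\]
But $\phi$ is constant on each of at most $N-1$ intervals of total length $2$, and an interval of length $\ell$ contributes at least $\ell^3/12$. The left side is therefore at least $\frac23(N-1)^{-2}$.

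\begin{theorem}\label{t:bar}
Every positive $N$-zone model with symmetric exchange has $\eta\ge1/(KN^2)$, however its zones are connected.
\end{theorem}

Diffusion along the zones cannot help, since it does not act in this test.

\section{Models with one-way exchange}

We now match the whole response at a set of points across the channel. The plan is to write that response exactly in terms of random delays, and then to reproduce the moments of the delays with chains of zones.

\subsection{Exact equations at the nodes}

Take nodes $y_j=-1+jh$, $j=0,\ldots,J$, where $h=2/J$. Let contaminant be discharged at node $j$ at the rate $F_j(x,t)$, and write $c_j$ for the concentration there. Between nodes a mode satisfies $c''=(\lambda+\xi u)c$.

Let $\sigma=\pm1$ point from $y_j$ into an adjacent cell. Let $S(a)$ and $Q(a)$ be the solutions at $y_j+\sigma a$ with $S(0)=Q'(0)=0$ and $S'(0)=Q(0)=1$. The flux from the node into the cell is $[Q(h)c_j-c_{j+\sigma}]/S(h)$. Since $(Q/S)'=-1/S^2$, and $Q/S-1/a\to0$ as $a\to0$,
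\begin{equation}
\frac{Q(h)}{S(h)}=\frac1h+\int_0^h\Bigl(1-\frac{a^2}{S(a)^2}\Bigr)\frac{da}{a^2}. \label{QS}
\end{equation}

Let $\beta(r)$, $0\le r\le1$, be a standard Brownian bridge in $\mathbb R^d$, and define
\begin{equation}
T=\frac{a^2}2\int_0^1|\beta|^2dr,\qquad X=\frac{a^2}2\int_0^1u(y_j+\sigma ar)|\beta|^2dr. \label{TX}
\end{equation}
The Cameron--Martin formula for quadratic functionals \cite[Chapter XI]{RY} states that
\begin{equation}
\E\,e^{-\lambda T-\xi X}=(a/S(a))^{d/2}. \label{CMf}
\end{equation}
For even $d$ it holds, by analytic continuation, whenever ${\rm Re}(\lambda+\xi u)>-\pi^2/a^2$. Define two measures in the $(T,X)$-plane:
\begin{itemize}
\item $\mu_{j\sigma}$ is $1/h$ times the law of $(T,X)$ for $d=2$ and $a=h$;
\item $\nu_{j\sigma}$ is the law for $d=4$, integrated over $0<a<h$ with weight $da/a^2$.
\end{itemize}
By (\ref{QS}) and (\ref{CMf}) the balance of flux at the nodes is $Z(\lambda,\xi)c=F$, where
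\begin{equation}
(Zc)_j=\sum_\sigma\Bigl[\int(1-e^{-\lambda T-\xi X})c_j\,d\nu_{j\sigma}
+\int(c_j-e^{-\lambda T-\xi X}c_{j+\sigma})\,d\mu_{j\sigma}\Bigr]. \label{Z}
\end{equation}

Physically, $\mu$ gives the duration and displacement of particles which cross a cell, and $\nu$ those of particles which penetrate a distance $a$ and return. This is an analytic form of the decompositions of Williams and of Ray and Knight~\cite{RY}.

Both measures are carried by the set where $T>0$ and $\min u\le X/T\le\max u$. Reversing the bridge shows that $\mu$ is the same for the two directions across a cell. Finally, (\ref{CMf}) gives $\E e^{T/a^2}=(\sin1)^{-d/2}<2$, so that for $M\ge1$
\begin{equation}
\int T^Md\mu\le2\,M!\,h^{2M-1},\qquad\int T^Md\nu\le2\,M!\,h^{2M-1}. \label{mom}
\end{equation}

\subsection{An inequality for the delays}

A chain of zones stretches a delay $(T,X)$ by a random factor. To undo this we need a bound on the generator of stretching, $\Theta=T\partial_T+X\partial_X$, acting on real polynomials $p(T,X)$ of degree at most $M$.

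We use two known facts. The first is hypercontractivity \cite[Chapter 5]{Ja}: a polynomial $R$ of degree at most $q$ in any family of Gaussian variables satisfies $\|R\|_s\le(s-1)^{q/2}\|R\|_2$ for $s\ge2$. With $s=4$, H\"older's inequality gives $\|R\|_2\le3^q\|R\|_1$. Interpolation then gives $\|R\|_{2q/(2q-1)}\le3\|R\|_1$. So for a polynomial $R_0$ of degree at most $l$,
\begin{equation}
\E|R_0R|\le3\|R_0\|_{2q}\,\E|R|\le3(2q)^{l/2}\|R_0\|_2\,\E|R|. \label{mult}
\end{equation}
The second is Freud's inequality (see \cite[Theorem 1]{EI}): for a polynomial $R$ of degree at most $q$ in one standard Gaussian variable $\tau$,
\begin{equation}
\E|R'(\tau)|\le K\sqrt q\,\E|R(\tau)|. \label{freud}
\end{equation}

Let $\varphi$ be the density of $\tau$. These two facts give
\[
\sup|R\varphi|\le\E|R'|+\E|\tau R|\le K_1\sqrt q\,\E|R|
\]
for an absolute constant $K_1$. Hence two intervals of half-width $\varepsilon=1/(8K_1\sqrt q)$ carry at most half of $\E|R|$. A monic quadratic $R_0(\tau)$ has modulus at least $\varepsilon^2$ outside two such intervals, centred on the real parts of its roots. Therefore
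\begin{equation}
\E|R|\le Kq\,\E|R_0R|\quad\mbox{for every monic quadratic }R_0. \label{div}
\end{equation}

Now $\Theta$ is unaltered by a linear change of $(T,X)$. So in place of (\ref{TX}) we may take $T=\frac12\int|\beta|^2$ and $X=\frac12\int W|\beta|^2$. Here $W(r)$ is the local velocity, shifted and scaled so that
\[
\int We^2\,dr=0,\qquad\int W^2e^2\,dr=1,\qquad\mbox{where }e(r)=r(1-r).
\]
As $W$ is a polynomial of degree $\deg u$, this normalisation gives $|W|+|W'|\le K$, whatever $a$, $j$ and $\sigma$ may be.

Let $D_1$ and $D_2$ differentiate with respect to the first component $\beta_1$ in the directions $e$ and $We$. The Jacobian of $(T,X)$ is
\[
\Delta=D_1T\,D_2X-D_2T\,D_1X=\int e\beta_1\int W^2e\beta_1-\Bigl(\int We\beta_1\Bigr)^2 .
\]
The random variable $P=p(T,X)$ has degree at most $2M$ in $\beta$, and by the chain rule
\begin{equation}
\Delta\,\Theta p=(TD_2X-XD_2T)\,D_1P+(XD_1T-TD_1X)\,D_2P. \label{chain}
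\end{equation}

For $f=e$ or $f=We$ we may write $\beta_1=\tau f/\|f'\|_2+\beta^\perp$, where $\tau$ is a standard Gaussian variable independent of $\beta^\perp$. Condition on everything but $\tau$. Then (\ref{freud}) gives $\E|D_iP|\le KM^{1/2}\E|P|$. For $f=e$, the Jacobian $\Delta$ is a quadratic in $\tau$ with leading coefficient $\int e^2/\int e'^2=1/10$. So (\ref{div}) gives $\E|\Theta p|\le KM\,\E|\Delta\,\Theta p|$. Lastly, the two coefficients in (\ref{chain}) are cubic in $\beta$ with $L^2$ norms at most $K$, so by (\ref{mult}) they cost a factor $KM^{3/2}$. Combining the three estimates proves the following.

\begin{lemma}\label{l:bern}
For the variables {\rm(\ref{TX})} with $d=2$ or $4$, and every polynomial $p$ of degree at most $M$,
$\E|\Theta p(T,X)|\le KM^3\,\E|p(T,X)|$.
\end{lemma}

\subsection{Matching the delays}

Let $\Gamma$ be the average of $n$ independent exponential variables of unit mean, and define $\G p(T,X)=\E\,p(\Gamma T,\Gamma X)$. Matching moments by mixtures of such Erlang laws is familiar in one variable~\cite{JT}, and positive quadrature for diffusions underlies cubature on Wiener space~\cite{LV}. The role of Lemma~\ref{l:bern} is to show that $n$ need only grow as a power of $M$.

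Consider $\nu=\nu_{j\sigma}$ first. Use the polynomials of degree at most $M$ which vanish at the origin, with $\|p\|=\int|p|\,d\nu$. Integrating the lemma over $a$ gives $\|\Theta p\|\le H\|p\|$, where $H=KM^3\ge1$. Choose $b=\lceil50H\rceil$ and $n=b^2$, so that $n\le KM^6$. Then
\[
\E e^{b|\log\Gamma|}\le\E\Gamma^b+\E\Gamma^{-b}
=\prod_{i=0}^{b-1}\Bigl(1+\frac in\Bigr)+\prod_{i=1}^b\Bigl(1-\frac in\Bigr)^{-1}\le e^{1/2}+e^2<10 .
\]
Since $\G=\E\exp(\Theta\log\Gamma)$, convexity of the exponential gives
\[
\|\G-1\|\le\E\bigl(e^{H|\log\Gamma|}-1\bigr)\le10H/b\le\tfrac15,
\qquad\mbox{so}\qquad\|\G^{-1}-1\|\le\tfrac14 .
\]

We also set aside some capacity for a zone at the node itself. Let $\ell(p)=p_T(0,0)+u(y_j)p_X(0,0)$. By (\ref{TX}) with $d=4$, the function $R(a)=a^{-2}\E\,p(T,X)$ is a polynomial of degree at most $KM$, and $R(0)=\ell(p)/3$. Markov's inequality on $[0,h]$ reads $\max|R'|\le KM^2h^{-1}\max|R|$. So $|R|$ is at least half its maximum on an interval of length $h/(KM^2)$. Thus
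\[
|\ell(p)|\le KM^2h^{-1}\int_0^h|R|\,da\le KM^2h^{-1}\|p\| .
\]
Fix $m=h/(K_0M^2)$, with the constant $K_0$ so large that $m|\ell(p)|\le\frac14\|p\|$.

The functional $\Lambda(p)=\int\G^{-1}p\,d\nu-m\ell(p)$ now differs from $\int p\,d\nu$ by at most $\frac12\|p\|$. By the Hahn--Banach theorem in $L^1(\nu)$,
\[
\Lambda(p)=\int p\,(1+\chi)\,d\nu\quad\mbox{for some function with }|\chi|\le\tfrac12 .
\]
So $\Lambda$ is represented by a positive measure.

The Richter--Tchakaloff theorem (see \cite{BT}) states that the integrals of $q$ integrable functions against a finite positive measure are reproduced by at most $q$ atoms of positive weight. The atoms may be taken in any set of full measure. Apply it to the functions $p/T$ and the measure $T(1+\chi)\nu$, and then replace $p$ by $\G p$. As $\ell(\G p)=\ell(p)$, we obtain
\begin{equation}
\int p\,d\nu=m\,\ell(p)+\sum_iw_i\,\E\,p(\Gamma T_i,\Gamma X_i). \label{qnu}
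\end{equation}
The same argument applies to $\mu$, with constants included among the polynomials and the term in $\ell$ omitted:
\begin{equation}
\int p\,d\mu=\sum_iw_i'\,\E\,p(\Gamma T_i',\Gamma X_i'). \label{qmu}
\end{equation}
Each sum has at most $(M+1)(M+2)/2$ terms. The weights and durations are positive, and the ratios $X/T$ lie between $\min u$ and $\max u$.

\subsection{The zonal model}

Place at each node a zone, called a \emph{hub}, with concentration $c^N_j$ and speed $u(y_j)$. Its capacity $m_j$ is $m$ at a bank and $2m$ elsewhere. For each atom $(w,T,X)$ introduce a chain of $n$ zones,
\begin{equation}
\frac{wT}n\Bigl(\partial_t+\frac XT\partial_x\Bigr)z_i=w(z_{i-1}-z_i),\qquad i=1,\ldots,n, \label{ch}
\end{equation}
where $z_0$ is the concentration in the hub at which the chain starts. The chains of $\nu_{j\sigma}$ start and end at hub $j$. Those of $\mu_{j\sigma}$ run from hub $j+\sigma$ to hub $j$, with the same atoms used in both directions across a cell. The hubs obey
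\begin{equation}
m_j\bigl(\partial_t+u(y_j)\partial_x\bigr)c^N_j=\sum_{\mbox{\scriptsize chains into }j}w\,(z_n-c^N_j)+F_j . \label{hub}
\end{equation}
The fluxes balance at every zone, so this system has the form (\ref{zonal}).

A chain multiplies a mode by $[1+(\lambda T+\xi X)/n]^{-n}=\E e^{-\Gamma(\lambda T+\xi X)}$. Eliminating the chains therefore gives $Z_Nc^N=F$, where $Z_N$ is (\ref{Z}) with each integral replaced by the right side of (\ref{qnu}) or (\ref{qmu}). Those formulae are exact to degree $M$.

\begin{theorem}\label{t:model}
For every $M\ge2$ and $J\ge1$, equations {\rm(\ref{ch}--\ref{hub})} form a positive zonal model with $N\le KJM^8$ zones and all speeds in $[\min u,\max u]$. The Taylor series of $Z_N(\lambda,\xi)$ and $Z(\lambda,\xi)$ agree to total degree $M$.
\end{theorem}

In particular, $J=1$ and $M=2$ give a finite positive model with $\eta=0$. Theorem~\ref{t:bar} forbids this when the exchange is symmetric.

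\section{Initial and boundary conditions}

Suppose an amount $C^0_j(x)$ is released at node $j$ at time zero. In the model we put the same amount into the hub, $m_jc_j^N(x,0)=C_j^0(x)$, and leave the chains empty. The transformed solutions are $Z^{-1}C^0$ and $Z_N^{-1}C^0$.

The matrix $Z(0,0)$ is the discrete Laplacian with no flux at the ends. Its adjugate is a positive multiple of ${\bf11}^T$, and ${\bf1}^TZ_\lambda(0,0){\bf1}=2$, the width of the channel. Hence $\partial_\lambda\det Z\ne0$ at the origin. The nearby root of $\det Z=0$ is the branch (\ref{cm}). The residue there, ${\rm adj}\,Z/\partial_\lambda\det Z$, takes a release to the nodal values of the centre manifold solution which it approaches.

By Theorem~\ref{t:model} and the implicit function theorem, the root for the model differs by $O(\xi^{M+1})$ and the residue by $O(\xi^M)$. So \emph{the model matches the centre manifold evolution to order $M$, and its initial condition to order $M-1$}. No derivative corrections are needed, and a non-negative release stays non-negative.

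For the inlet, suppose $u\ge0$ and regard $x$ as the evolution variable, as in \cite{WR}. A prescribed inlet flux at a node with $u(y_j)>0$ is a discharge $\delta(x)F_j(t)$, and we feed the same flux into the hub. Since ${\bf1}^TZ_\xi(0,0){\bf1}=\int u\,dy>0$, the preceding argument applies with $\lambda$ and $\xi$ interchanged. The spatial centre manifold is matched to order $M$ in time derivatives, and its inlet condition to order $M-1$. No zone moves upstream, so no outlet condition is required.

\section{Accuracy and resolution}

Write $c=\int\hat c\,e^{ikx}dk$, fix $k\ne0$, and drop the hats; the final bounds extend to $k=0$ by continuity. Let $G(y,y',t)$ be the Green's function of $\partial_t-\partial_y^2+iku$ with no flux at the banks. Let $G^N_{ij}(t)$ be the concentration in hub $i$ after a unit release in hub $j$. In this section $\|\cdot\|_1$ is the $L^1$ norm in time.

\subsection{Smooth discharges}

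Let the discharges vanish for $t\le0$ and have $M$ integrable derivatives on the whole $t$-axis. Put
\[
[F]=\sum_j\max_{a+b\le M}|k|^b\|\partial_t^aF_j\|_1,\qquad
E=\max_j\max_{a+b=M}|k|^b\|\partial_t^ac_j\|_1 .
\]

We first show that $E\le K[F]$. Coti Zelati \& Gallay \cite[Theorem 1.1]{CG} treat profiles whose first $q$ derivatives never vanish together, which holds here with $q=\deg u$. They bound the $L^2$ norm of the solution operator by $K\exp[-t\min(k^2,|k|^{2/(q+2)})/K]$. For $|k|$ below some $k_0$, analytic perturbation theory splits this operator into the centre manifold mode and a remainder $O(e^{-t/K})$. The eigenvalue $\lambda=\lambda(ik)$ then has $|\lambda|\le K|k|$ and ${\rm Re}\,\lambda\le-k^2/K$.

Moreover $|G|$ is bounded by the heat kernel, and so by $K(1+t^{-1/2})$. Composing with one unit of time at each end turns the $L^2$ estimates into pointwise ones. Thus for $t>0$
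\[
G=\alpha e^{\lambda t}+G_1,\qquad|\alpha|\le K,\quad\|G_1\|_1\le K,
\]
with $\alpha=0$ for $|k|>k_0$. The part $G_1$ contributes at most $K[F]$ to $E$. So does the exponential when $b\ge2$, because $\|e^{\lambda t}\|_1\le K/k^2$. When $b<2$, apply the identity $e^{\lambda t}*f'=f+\lambda e^{\lambda t}*f$ a total of $2-b$ times, gaining a factor $|\lambda|\le K|k|$ on the convolution each time. This proves $E\le K[F]$.

Next substitute the exact nodal values into the model, leaving the residual $r=(Z_N-Z)c$. In the time domain $e^{-\lambda T-\xi X}c_j$ means $e^{-ikX}c_j(t-T)$. Expand this in $(T,X)$ to degree $M-1$. By (\ref{qnu}--\ref{qmu}) the Taylor polynomial contributes nothing to $r$. The remainder is annihilated by $\ell$, as $M\ge2$, and its integral form shows that its $L^1$ norm is at most $(1+U)^MT^ME/M!$. The integrals of $T^M$ are the same for model and channel, so (\ref{mom}) gives
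\[
\|r_j\|_1\le16(1+U)^Mh^{2M-1}E .
\]

The error $c^N-c$ is the response of the hubs to the discharges $-r_j$. By the maximum principle it never exceeds $m^{-1}\sum_j\|r_j\|_1$. There are at most $4/h$ hubs and $m^{-1}=K_0M^2/h$. Hence
\begin{equation}
\sup_{t\ge0}\max_j|c^N_j-c_j|\le K^Mh^{2M-3}[F]. \label{smooth}
\end{equation}

\subsection{Instantaneous releases}

To pass to an impulse we show that the model, like the channel, smooths in time. Fix $t_0>0$, suppose $h\le t_0$, and let $K$ now depend also on $t_0$.

Write the model as $z_t=(A-ikB)z$, and weight the inner product by the capacities. The exchange fluxes form closed circuits, each with constant flux and with $L\le2n+2$ links. Such a decomposition gives a sector condition (compare \cite{KLO}), as follows. A circuit contributes $w\sum(z_{i-1}-z_i)\bar z_i$ to $\langle Az,z\rangle$. By discrete Fourier transform this is a non-negative combination of the numbers $e^{-2\pi il/L}-1$. Since $\cot(\pi/L)\le n$,
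\[
|{\rm Im}\langle Az,z\rangle|\le-n\,{\rm Re}\langle Az,z\rangle .
\]
So for complex $t$ with $|{\rm Im}\,t|\le{\rm Re}\,t/n$, the solution operator has norm at most $e^{U|k\,{\rm Im}\,t|}$, and $|G^N_{ij}|$ is at most $m^{-1}$ times this. Cauchy's estimate on a disc of radius $1/[Kn(1+|k|)]$ gives
\begin{equation}
|\partial_t^MG^N_{ij}|\le m^{-1}[KnM(1+|k|)]^M,\qquad t\ge t_0/2. \label{dN}
\end{equation}

For the channel the same operator bound holds throughout ${\rm Re}\,t>0$. Composing with a short real time at each end, and using Cauchy's estimate, gives the case $l=0$ of
\begin{equation}
|\partial_t^a\partial_y^lG|\le KR^{a+l},\qquad R=KM(1+|k|),\quad a+l\le M,\quad t\ge t_0/2. \label{dG}
\end{equation}
The case $l=1$ follows from $G_y=\int_{-1}^y(G_t+ikuG)\,dy$. Higher $l$ follow by induction from $G_{yy}=G_t+ikuG$. Indeed, Leibniz's rule bounds $\partial_t^a\partial_y^{l+2}G$ by $KR^{a+l}$ times
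\[
R+|k|\sum_{i\le\deg u}(M/R)^i\max|u^{(i)}|,
\]
which is at most $R^2$ once the constant in $R$ is large enough. As $G$ is symmetric, (\ref{dG}) also holds for derivatives in $y'$.

Let $\phi$ be the convolution of $M+1$ uniform densities on $[0,\tau]$, where $\tau=h/M^4$. Split the impulse as
\[
\delta=\psi+(\delta-\phi)^{*M},\qquad\psi=\phi*\sum_{i=0}^{M-1}(\delta-\phi)^{*i}.
\]
Here $\|\partial_t^a\psi\|_1\le2^M(2/\tau)^a$ for $a\le M$. So by (\ref{smooth}) the two responses to $\psi$ differ by at most $h^{-3}[K(1+|k|)h^2/\tau]^M$.

Convolution with $\delta-\phi$ is bounded by $M\tau$ times a first derivative, and $(\delta-\phi)^{*M}$ is supported in $[0,t_0/2]$. So for $t\ge t_0$, by (\ref{dN}--\ref{dG}) and $n\le KM^6$, each response to the second part is at most $h^{-1}[K(1+|k|)M^8\tau]^M$. Since $h^2/\tau=M^8\tau=M^4h$,
\begin{equation}
\sup_{t\ge t_0}\,|G^N_{ij}(t)-G(y_i,y_j,t)|\le h^{-3}\bigl[KM^4h(1+|k|)\bigr]^M . \label{res}
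\end{equation}
This bound quantifies the spatial resolution at every wavenumber. It holds for each pair of nodes, and so includes the asymmetric dynamics.

\subsection{General initial conditions}

Suppose $J\ge M$. For each $y$ choose $M$ consecutive nodes whose span contains $y$, and let $L_j(y)$ be the Lagrange interpolation weights. They satisfy $\sum_j|L_j|\le2^M$. Given an initial field $c^0(x,y)$, start the model with empty chains and
\[
m_jc_j^N(x,0)=\int_{-1}^1L_j(y)c^0(x,y)\,dy,
\]
and predict the field $c^N(x,y,t)=\sum_jL_j(y)c^N_j(x,t)$.

The error of interpolation is at most $h^M$ times the largest $M$th derivative. So by (\ref{dG}), interpolating $G$ in both $y$ and $y'$ has error at most $[KMh(1+|k|)]^M$. Replacing the nodal values of $G$ by $G^N$ adds at most $4^M$ times (\ref{res}). Integration over $y'$ and $k$ now gives the main result.

\begin{theorem}\label{t:main}
Let $u$ be a non-constant polynomial and $t_0>0$. For $2\le M\le J$ and $h=2/J\le t_0$, the positive model of Theorem~\ref{t:model} has $N\le KJM^8$ zones, matches the centre manifold to order $M$, and satisfies
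\[
\sup_{x,\,y,\,t\ge t_0}|c^N-c|\le h^{-3}(KM^4h)^M\iint(1+|k|)^M|\hat c^{\,0}(k,y)|\,dy\,dk ,
\]
where $K$ depends only on $u$ and $t_0$.
\end{theorem}

For fixed $M$ the error is thus $O(N^{3-M})$, with no smoothness required across the channel. Suppose further that $\iint e^{\rho|k|}|\hat c^{\,0}|\,dy\,dk$ is finite for some $\rho>0$, as for a Gaussian cloud, and let the constants depend on $c^0$. The integral in the theorem is then at most $(KM)^M$. Taking $J$ to be a large fixed multiple of $M^5$ gives an error at most $Ke^{-M}$ with at most $KM^{13}$ zones. So with at most $N$ zones we achieve
\[
\sup_{x,\,y,\,t\ge t_0}|c^N-c|\le K\exp\bigl(-N^{1/13}/K\bigr).
\]

The weights $L_j$ may be negative between nodes, but they are not needed for the classical release $c^0=C^0(x)$, uniform across the channel. Wilson~\cite{Wi} showed that $KM^2$ or more equally spaced points carry a quadrature rule of degree $M-1$ with non-negative weights. For $J\ge KM^2$, use such a rule on panels of between $KM^2$ and $2KM^2$ cells, both to share the release among the hubs and to form the cross-stream mean. By (\ref{dG}) and Taylor's theorem its error on $G$ is at most $[KM^2h(1+|k|)]^M$. So the predicted mean obeys the bound of Theorem~\ref{t:main}, and for $C^0\ge0$ every concentration in the model is non-negative.

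\section{Conclusion}

The principle of matched centre manifolds of Watt \& Roberts can be carried to any order within the class of positive models. If only the long-term evolution is wanted, $N$ zones always suffice for order $2N-1$. To capture the transients as well, we matched the response at nodes across the channel. Symmetric exchange cannot do this exactly even to second order, whereas one-way chains do it to every order. There is no conflict with the second-order limit on positive difference formulae, because most zones store the history of a hub and do not approximate a point value.

The results have limitations. The powers $M^8$ and $N^{1/13}$ come from cautious estimates, and the constants are large. The weights in (\ref{qnu}--\ref{qmu}) are proved to exist but have not been computed. We therefore make no claim that these models compete at small $N$ with those of \cite{WR} or \cite{XM}. The optimality in Theorem~\ref{t:few} is over all expansions (\ref{cm}), and a particular flow may do better.

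Two extensions suggest themselves. One is to find the best rate of convergence for positive models, which may be much faster than that proved here. The other is to treat ducts of general cross-section. There a finite set of nodes no longer divides the section into cells, so the exact reduction of Section~3.1 would have to be replaced.

\end{document}
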